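\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\sD{{\cal D}} \def\sE{{\cal E}} \def\sL{{\cal L}}
\def\sM{{\cal M}} \def\sS{{\cal S}}
\def\bR{{\mathbb R}} \def\E{{\mathbb E}}
\def\eps{\varepsilon}

\begin{document}

\title{\Large\bf Time fractional gradient flows and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that time fractional gradient flows of analytic energies converge to a single equilibrium. This extends the {\L}ojasiewicz--Simon theorem to the Caputo derivative of any order in $(0,1)$, and to the time derivatives associated with a wide class of subordinators with or without drift. The result applies to the time fractional Allen--Cahn and Cahn--Hilliard equations. When the subordinator has infinite mean, the limit is tied to the initial value by an orthogonality relation. For the Caputo derivative the convergence holds at a logarithmic rate, and in general at no faster rate.
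\end{abstract}

\section{Introduction}

Equations with a fractional derivative in time describe diffusion in media where particles are trapped for long periods. The derivatives that arise are indexed by subordinators. Let $S$ be a subordinator with drift $\kappa\geq 0$, infinite L\'evy measure $\mu$ and Laplace exponent
$$
\phi(\lambda)=\kappa\lambda+\int_0^\infty(1-e^{-\lambda r})\,\mu(dr),
$$
and put $w(r)=\mu(r,\infty)$. The time derivative associated with $S$ is $\kappa\partial_t+\partial_t^w$, where
\begin{equation}\label{e:1.1}
\partial_t^w u(t)=\frac{d}{dt}\int_0^t w(t-s)\,(u(s)-u(0))\,ds .
\end{equation}
The choice $\kappa=0$, $w(r)=r^{-\beta}/\Gamma(1-\beta)$ gives the Caputo derivative $\partial_t^\beta$ of order $\beta\in(0,1)$. Chen \cite{Ch} showed that if $\sL$ generates a bounded strongly continuous semigroup $\{T_t\}$, then $(\kappa\partial_t+\partial_t^w)u=\sL u$ with $u(0)=f\in\sD(\sL)$ has the unique solution $u(t)=\E[T_{E_t}f]$, where $E_t$ is the inverse of $S$. As $E_t\to\infty$, this solution converges whenever $T_tf$ does.

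No such formula is available for nonlinear equations. Two much studied examples are the time fractional Allen--Cahn and Cahn--Hilliard equations (see \cite{DYZ,TYZ})
\begin{equation}\label{e:1.2}
\partial_t^\beta u=\Delta u+u-u^3,\qquad \partial_t^\beta u=-\Delta(\Delta u+u-u^3).
\end{equation}
Both are gradient flows, that is, equations of the form
\begin{equation}\label{e:1.3}
(\kappa\partial_t+\partial_t^w)u+\sE'(u)=0\quad\hbox{with } u(0)=u_0 .
\end{equation}
The basic question on their long time behavior is whether $u(t)$ converges. The difficulty is that the equilibria may form a continuum, along which a solution could drift forever. For the ordinary time derivative and analytic $\sE$, such drift is ruled out by the theorems of {\L}ojasiewicz \cite{Lo} and Simon \cite{Si}. Vergara and Zacher \cite{VZ} obtained a finite dimensional analogue for \eqref{e:1.3} under hypotheses that force $w$ to be integrable, which excludes the Caputo derivative. As far as we know, the Caputo case has remained open, even for polynomials on $\bR^d$. This paper settles it.

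We make two assumptions on the subordinator.
\begin{description}
\item{(W1)} $\mu(dr)=j(r)dr$, and $r^\gamma j(r)$ is non-increasing on $(0,\infty)$ for some $\gamma>1$.
\item{(W2)} Either (a) $w(t)=O(t^{-p})$ as $t\to\infty$ for some $p>1$, or\\ (b) $w>0$ and $\limsup_{t\to\infty}tj(t)/w(t)\leq1$.
\end{description}
The Caputo derivative satisfies them with $\gamma=1+\beta$ and $tj(t)/w(t)=\beta$. Under (W1), condition (W2) holds whenever $w$ is regularly varying at infinity, by the monotone density theorem.

Let $(V,\|\cdot\|)$ and $(H,|\cdot|)$ be real separable Hilbert spaces, with $V$ densely and compactly embedded in $H$. We use the inner product $(\cdot,\cdot)$ of $H$ to regard $H$ as a subspace of the dual space $(V^*,\|\cdot\|_*)$. Our assumptions on the energy $\sE:V\to\bR$ are as follows.
\begin{description}
\item{(E1)} $\sE(v)=\frac12\|v\|^2+\Phi(v)$, where $\Phi$ is real analytic and $\Phi':V\to V^*$ takes weakly convergent sequences to norm convergent ones.
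\item{(E2)} $\sE(v)\to\infty$ as $\|v\|\to\infty$, and $\sE+\frac c2|\cdot|^2$ is convex for some $c\geq0$.
\end{description}
A solution of \eqref{e:1.3} is a function $u\in W^{1,1}_{loc}([0,\infty);H)$ with $u(0)=u_0$ such that, for a.e.\ $t$, we have $u(t)\in V$, $\sE'(u(t))\in H$ and the equation holds. Here is our main result.

\begin{thm}\label{T:1.1}
Assume {\rm (W1), (W2), (E1)} and {\rm (E2)}. For every $u_0\in V$ with $\sE'(u_0)\in H$, equation \eqref{e:1.3} has a unique solution $u$, and there is $u_\infty\in V$ with $\sE'(u_\infty)=0$ such that
$$
\lim_{t\to\infty}\|u(t)-u_\infty\|=0 .
$$
\end{thm}

In particular, for every $\beta\in(0,1)$, the solutions of \eqref{e:1.2} on a bounded domain of dimension at most three converge in $H^1$ to a single steady state. Theorem \ref{T:2.5} gives rates of convergence, and also covers bounded solutions for an arbitrary analytic energy on $\bR^d$.

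The classical proof does not carry over. The natural Lyapunov function of \eqref{e:1.3} contains the term $\frac12w(t)|u(t)-u_0|^2$. For the Caputo derivative, dissipating this much energy suffices to move $u$ a distance of order one during each interval $[T,2T]$. We therefore divide the Lyapunov function by $w(t)$ and show that the quotient is still monotone, up to an integrable error. The quotient is governed by the singular family
$$
f_\eps(v)=\tfrac12|v-u_0|^2+\eps^{-1}\sE(v),\qquad \eps=w(t)\to0 .
$$
The main step is a {\L}ojasiewicz--Simon inequality for $f_\eps$ whose constants do not depend on $\eps$.

In Section 3 we show that, when $\phi'(0)=\infty$, the limit $u_\infty$ keeps a memory of $u_0$. We also show there that the convergence can be logarithmically slow.

\section{General time fractional gradient flows}\label{S:2}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ independent of the running variables. Take $j$ right continuous, let $\nu$ be the measure with $\nu(r,\infty)=j(r)$, and set
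$$
m(t)=\kappa+\int_0^t rj(r)\,dr,\qquad q(t)=m(t)/t .
$$
Thus $m(\infty)=\phi'(0)=\E[S_1]$. As $m$ is finite, $\gamma<2$. By (W1) and the identity $t^{\gamma-1}q(t)=\kappa t^{\gamma-2}+\int_0^1s^{1-\gamma}(ts)^\gamma j(ts)ds$,
\begin{equation}\label{e:2.1}
\nu(dr)\geq\frac{\gamma j(r)}r\,dr,\qquad t^{\gamma-1}q(t)\ \hbox{is non-increasing},\qquad
w(t)\leq\frac{tj(t)}{\gamma-1}\leq\frac{2q(t)}{\gamma-1}.
\end{equation}
In particular $m(2t)\leq2m(t)$.

Since $\mu$ is infinite and absolutely continuous, the potential measure of $S$ has a density $l\geq0$ (see \cite[Theorem 27.7]{Sa}). Its Laplace transform is $1/\phi$, so $\kappa l+w*l=1$ a.e.\ on $(0,\infty)$. For $c\geq0$ the function $l_c=\sum_{k\geq0}c^kl^{*(k+1)}$ is locally integrable, because $\phi(\infty)=\infty$, and
\begin{equation}\label{e:2.2}
l_c=l+c\,l*l_c,\qquad \kappa l_c(t)+w*l_c(t)=1+c\int_0^tl_c(s)ds .
\end{equation}

For $v\in W^{1,1}_{loc}(\bR;H)$ that is constant near $-\infty$, put $\delta_rv(t)=v(t)-v(t-r)$ and
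$$
\sD v(t)=\kappa v'(t)+\int_0^\infty\delta_rv(t)j(r)dr=\kappa v'(t)+w*v'(t).
$$
Here $\int_0^\infty|\delta_rv(t)|j(r)dr\leq w*|v'|(t)<\infty$ a.e., and $l*\sD v=v-v(-\infty)$. Solutions are always extended by $u_0$ to negative times. Then \eqref{e:1.3} reads $\sD u+\sE'(u)=0$ for $t>0$, or equivalently $u=u_0-l*\sE'(u)$.

The first lemma is of a known type (cf.\ \cite{Ak,Gr}). We prove it to obtain the regularity used later.

\begin{lemma}\label{L:2.1}
Assume {\rm (W1), (E1), (E2)}, and let $u_0\in V$ with $\sE'(u_0)\in H$. Then \eqref{e:1.3} has a unique solution $u$. Moreover, $\kappa|u'|+w*|u'|$ is locally bounded, and $\sE(u(t))$ is locally absolutely continuous with derivative $(\sE'(u),u')$. These two properties also hold for every bounded solution when $V=H=\bR^d$ and $\sE$ is any analytic function.
\end{lemma}

\pf Suppose that $v$ and $g\geq0$ vanish near $-\infty$, that $g$ is locally bounded, and that $(\sD v,v)\leq c|v|^2+g|v|$ a.e. Where $v\neq0$ we have $\sD|v|\leq(\sD v,v)/|v|$, and a.e.\ on $\{v=0\}$ we have $\sD|v|\leq0$. So $\sD|v|\leq c|v|+g$. Convolving with $l$ and iterating gives
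\begin{equation}\label{e:2.3}
|v|\leq l_c*g .
\end{equation}
Applied to the difference of two solutions, this proves uniqueness.

Next let $B:H\to H$ be Lipschitz with constant $b$. The Picard iterates for $u=u_0-l*B(u)$ converge locally uniformly to its unique solution. Since $(l*B(v))'=l\,B(v(0))+l*(B(v))'$, induction and \eqref{e:2.2} show that every iterate is absolutely continuous, with derivative bounded by $|B(u_0)|\,l_b$. The same is then true of the solution. This proves the last assertion of the lemma, as $\sE'$ agrees with a Lipschitz map on any ball of $\bR^d$.

In general, extend $\sE_0=\sE+\frac c2|\cdot|^2$ by $+\infty$ to $H$. It is convex and lower semicontinuous. Its subdifferential is $Av=\sE'(v)+cv$, defined when $\sE'(v)\in H$. Let $J_n=(I+A/n)^{-1}$ and $A_n=n(I-J_n)$ (see \cite{Br}), put $B_n=A_n-cI$, and let $u_n=u_0-l*B_n(u_n)$. On the whole line, $\sD u_n+B_n(u_n)=B_n(u_0)1_{(-\infty,0)}$. Apply \eqref{e:2.3} to $v=u_n(\cdot+h)-u_n$, with $g=|B_n(u_0)|1_{(-h,0)}$. This gives
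$$
|u_n'|\leq Kl_c,\qquad K=|Au_0|+c|u_0| .
$$
By \eqref{e:2.2}, $A_nu_n=cu_n-\sD u_n$ is bounded in $H$ on bounded time intervals, uniformly in $n$. As $\sE_0(J_nu_n)\leq\sE_0(u_0)+(A_nu_n,J_nu_n-u_0)$, the same holds for $J_nu_n$ in $V$. By the Arzel\`a--Ascoli theorem, along a subsequence $u_n$ and $J_nu_n$ converge locally uniformly in $H$ to a function $u$ with $|u'|\leq Kl_c$. Since $A$ is maximal monotone and single valued, $A_nu_n(t)\to Au(t)$ weakly for every $t$. Hence $u=u_0-l*\sE'(u)$.

Finally, $Au$ is locally bounded and weakly continuous, and $\sE_0(u(t))-\sE_0(u(s))$ lies between $(Au(s),u(t)-u(s))$ and $(Au(t),u(t)-u(s))$. This gives the chain rule. \qed

For $u$ as in Lemma \ref{L:2.1}, define $N(v)=\frac12|v-u_0|^2$ and
\begin{align*}
M(t)&=\frac12\int_0^t|\delta_ru(t)|^2j(r)dr,\qquad
P(t)=\kappa|u'(t)|^2+\frac12\int_0^t|\delta_ru(t)|^2\frac{j(r)}r\,dr,\\
L(t)&=\sE(u(t))+\frac12\int_0^\infty|\delta_ru(t)|^2j(r)dr=\sE(u(t))+w(t)N(u(t))+M(t).
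\end{align*}

\begin{lemma}\label{L:2.2}
The function $L$ is locally absolutely continuous and $L(0)=\sE(u_0)$. With $c_0=(\gamma-1)/2$ and $\gamma_1=(\gamma+1)/2>1$, we have for a.e.\ $t>0$,
\begin{gather}
L'(t)\leq-c_0P(t)-\frac{\gamma_1}tM(t)-j(t)N(u(t)),\label{e:2.4}\\
|\sE'(u(t))+w(t)(u(t)-u_0)|^2\leq2m(t)P(t),\qquad M(t)\leq tP(t).\label{e:2.5}
\end{gather}
In particular, under {\rm (E2)} the solution is bounded in $V$.
\end{lemma}

\pf For $\rho>0$, differentiating $\frac12\int_{t-\rho}^t|u(t)-u(s)|^2ds$ in $t$ gives
$$
\frac12\int_0^\rho|\delta_ru(T)|^2dr+\frac12\int_0^T|\delta_\rho u(t)|^2dt=\int_0^T\Big(u'(t),\int_0^\rho\delta_ru(t)dr\Big)dt .
$$
Integrate against $\nu(d\rho)$. Fubini's theorem applies on the right because $|u'|\,(w*|u'|)$ is locally integrable. By the equation and the chain rule, the right side becomes $\sE(u_0)-\sE(u(T))-\kappa\int_0^T|u'|^2dt$. So $L$ is locally absolutely continuous, and
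$$
L'(t)=-\kappa|u'(t)|^2-\frac12\int_{(0,t]}|\delta_\rho u(t)|^2\nu(d\rho)-j(t)N(u(t)).
$$
Put $P_0=P-\kappa|u'|^2$. By \eqref{e:2.1} the middle term is at most $-\gamma P_0$, and clearly $M\leq tP_0$. As $\gamma=c_0+\gamma_1$ and $c_0<1$, we get \eqref{e:2.4}. The equation says that
$$
\sE'(u)+w(t)(u-u_0)=-\kappa u'-\int_0^t\delta_ru\,j(r)dr,
$$
so \eqref{e:2.5} follows from the Cauchy--Schwarz inequality. \qed

The dissipation $P$ controls the oscillation of $u$, even when $\kappa=0$.

\begin{lemma}\label{L:2.3}
For every $T>0$,
$$
\sup_{s,t\in[T,2T]}|u(t)-u(s)|^2\lesssim\frac1{q(T)}\int_T^{2T}P(t)dt .
$$
\end{lemma}

\pf Let $J\subset[T,2T]$ be an interval of length $\rho$. For $0<r\leq\rho$ put
$$
a(r)=\int_{J\cap(J+r)}|\delta_ru(t)|^2dt,\qquad b(r)=r^{-3}\int_0^ra(s)ds .
$$
Splitting an increment into $k$ equal steps gives $a(r)\leq k^2a(r/k)$, so $b(\rho)\leq b(\rho/k)$. With $k=\lceil\rho/r\rceil$ this yields $b(\rho)\leq8b(r)$. Since $j(s)/s\geq\int_s^\rho j(r)r^{-2}dr$,
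$$
\int_0^\rho a(s)\frac{j(s)}s\,ds\geq\int_0^\rho rj(r)b(r)dr\geq\frac{b(\rho)}8\int_0^\rho rj(r)dr .
$$
Also $\kappa b(\rho)\leq\kappa\int_J|u'|^2dt$. Therefore $m(\rho)b(\rho)\leq16\int_JP\,dt$, and
$$
\frac1{\rho^2}\int_J\int_J|u(t)-u(s)|^2\,ds\,dt=2\rho\,b(\rho)\leq\frac{32}{q(\rho)}\int_T^{2T}P\,dt .
$$
Given $t\in[T,2T]$, take nested intervals $J_k\ni t$ of length $2^{-k}T$ with $J_0=[T,2T]$. By \eqref{e:2.1}, $q(2^{-k}T)\geq2^{k(\gamma-1)}q(T)$. So the averages of $u$ over $J_k$ and $J_{k+1}$ differ by at most $C2^{-k(\gamma-1)/2}\big(q(T)^{-1}\int_T^{2T}P\,dt\big)^{1/2}$. These averages tend to $u(t)$, and summing over $k$ proves the lemma. \qed

We need the following form of the {\L}ojasiewicz inequality, due to Kurdyka and Parusi\'nski \cite{KP}; see also \cite[Theorem {\L}I]{Ku}. If $U\subset\bR^d$ is bounded and open, and $g:U\to\bR$ is a bounded $C^1$ function whose graph is subanalytic in $\bR^{d+1}$, then there are $\theta<1$ and $C,\rho>0$ such that
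\begin{equation}\label{e:2.6}
|g|^\theta\leq C|\nabla g|\quad\hbox{on }\{0<|g|<\rho\}.
\end{equation}
What matters for us is that $g$ need not extend continuously to $\partial U$.

Part (i) of the next lemma is the usual {\L}ojasiewicz--Simon inequality. Part (ii) is its version for the singular family.

\begin{lemma}\label{L:2.4}
Assume {\rm (E1)}, and let $B$ be a closed ball in $V$.
\begin{description}
\item{\rm (i)} There are $\sigma\in(0,1)$ and $y_0>0$ such that $|\sE(v)|\lesssim\|\sE'(v)\|_*^{1+\sigma}$ for all $v\in B$ with $|\sE(v)|\leq y_0$.
\item{\rm (ii)} Let $c_*\in\bR$ and $f_\eps=N+\eps^{-1}\sE$. There are $\theta\in(1/2,1)$ and $\delta,y_0>0$ such that
$$
|f_\eps(v)-c_*|^\theta\lesssim\|f_\eps'(v)\|_*+\eps^\delta
$$
whenever $v\in B$, $0<\eps\leq y_0$, $|f_\eps(v)-c_*|\leq y_0$ and $\|f_\eps'(v)\|_*\leq y_0$.
\end{description}
\end{lemma}

\pf By (E1), $\sE$ and $\sE'$ are bounded on $B$, and every sequence in $B$ along which $\sE'\to0$ has a norm convergent subsequence. So $\sS=\{v\in B:\sE(v)=0,\ \sE'(v)=0\}$ is compact, and $|\sE|+\|\sE'\|_*$ is bounded away from zero on the complement in $B$ of any neighborhood of $\sS$. In (ii) the hypotheses give $|\sE(v)|+\|\sE'(v)\|_*\lesssim\eps$. Hence it suffices to prove both statements near a given $v_*\in\sS$, and then to take the worst constants in a finite cover of $\sS$.

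Let $\nabla$ denote the gradient in $V$, and put $G(v,\eps)=\sE(v)+\eps N(v)$. The self-adjoint operator $\nabla^2\sE(v_*)$ is a compact perturbation of the identity. So its kernel $K$ has finite dimension, and it is invertible on $K^\perp$. By the analytic implicit function theorem, for small $(\xi,\eps)\in K\times\bR$ there is a unique small $\zeta(\xi,\eps)\in K^\perp$, analytic in $(\xi,\eps)$, such that
$$
\hat v=v_*+\xi+\zeta(\xi,\eps)\quad\hbox{satisfies}\quad\nabla G(\hat v,\eps)\in K .
$$
Put $\Theta(\xi,\eps)=G(\hat v,\eps)$. The derivatives of $\zeta$ lie in $K^\perp$, so
\begin{equation}\label{e:2.7}
\nabla_\xi\Theta=\nabla G(\hat v,\eps),\qquad\partial_\eps\Theta=N(\hat v).
\end{equation}
Let $v$ be close to $v_*$, and let $\xi$ be the projection of $v-v_*$ on $K$. Then $v-\hat v\in K^\perp$, and invertibility on $K^\perp$ gives $\|v-\hat v\|\lesssim\|\nabla G(v,\eps)\|$. By Taylor's formula at $\hat v$,
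\begin{equation}\label{e:2.8}
\|\nabla G(\hat v,\eps)\|\lesssim\|\nabla G(v,\eps)\|,\qquad|G(v,\eps)-\Theta(\xi,\eps)|\lesssim\|\nabla G(v,\eps)\|^2 .
\end{equation}
Taking $\eps=0$ and applying \eqref{e:2.6} to $\Theta(\cdot,0)$, we obtain (i) in a full neighborhood of $v_*$.

For (ii), fix an integer $k>1/\sigma$. For a small $r>0$ consider
$$
g(\xi,s)=s^{-k}\Theta(\xi,s^k)-c_*\quad\hbox{on}\quad U=\{(\xi,s):\|\xi\|<r,\ 0<s<r,\ |g(\xi,s)|<1\}.
$$
Its graph is bounded and semianalytic, so \eqref{e:2.6} applies, and we may take $\theta\in(1/2,1)$. Let $v,\eps$ be as in (ii), and put $s=\eps^{1/k}$ and $\chi=\|f_\eps'(v)\|_*\leq1$. Then $\|\nabla G(v,\eps)\|=\eps\chi$, so \eqref{e:2.7} and \eqref{e:2.8} give
$$
|f_\eps(v)-c_*-g(\xi,s)|\lesssim\eps\chi^2,\qquad\|\nabla_\xi g(\xi,s)\|\lesssim\chi,\qquad\|\nabla\sE(\hat v)\|\lesssim\eps .
$$
By the last bound and (i), $|\sE(\hat v)|\lesssim\eps^{1+\sigma}$. Using \eqref{e:2.7} once more,
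$$
|\partial_sg(\xi,s)|=ks^{k-1}\frac{|\eps N(\hat v)-\Theta(\xi,\eps)|}{\eps^2}=ks^{k-1}\frac{|\sE(\hat v)|}{\eps^2}\lesssim\eps^{\sigma-1/k}.
$$
If $y_0$ is small, then $(\xi,s)\in U$ and $|g(\xi,s)|<\rho$. Now \eqref{e:2.6} gives $|g(\xi,s)|^\theta\lesssim\chi+\eps^{\sigma-1/k}$. This proves (ii) with $\delta=\sigma-1/k$. \qed

Together with Lemma \ref{L:2.1}, the following theorem contains Theorem \ref{T:1.1}.

\begin{thm}\label{T:2.5}
Assume {\rm (W1)} and {\rm (W2)}. Let $u$ be the solution of \eqref{e:1.3} under the hypotheses of Theorem \ref{T:1.1}, or any bounded solution when $V=H=\bR^d$ and $\sE$ is analytic. Then $u(t)$ converges in $V$ to a point $u_\infty$ with $\sE'(u_\infty)=0$. Moreover, there is $\eta>0$ such that, as $t\to\infty$,
\begin{description}
\item{\rm (i)} $|u(t)-u_\infty|=O(t^{-\eta})$ if {\rm (W2)(a)} holds;
\item{\rm (ii)} $|u(t)-u_\infty|=O((\log t)^{-\eta})$ if $\limsup_{t\to\infty}tj(t)/w(t)<1$, as is the case for the Caputo derivative.
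\end{description}
\end{thm}

\pf In both settings (E1) holds and $u$ stays in a ball $B\subset V$. So $L$ is non-increasing and bounded below. After subtracting a constant from $\sE$, we may assume that $L(t)\downarrow0$. As $\sE(u(t))\leq L(t)$, Lemma \ref{L:2.4}(i) and \eqref{e:2.5} show that for a.e.\ large $t$,
\begin{equation}\label{e:2.9}
\sE(u(t))\leq C\big(m(t)P(t)\big)^{(1+\sigma)/2}+Cw(t)^{1+\sigma}.
\end{equation}
Set
$$
T_n=2^n,\qquad q_n=q(T_n),\qquad w_n=w(T_n),\qquad D_n=\int_{T_n}^{T_{n+1}}P\,dt,\qquad\ell_n=(D_n/q_n)^{1/2}.
$$
By \eqref{e:2.4}, $D_n\lesssim L(T_n)\to0$. For large $n$ choose $t_n\in[T_n,T_{n+1}]$ at which \eqref{e:2.5} and \eqref{e:2.9} hold and $P(t_n)\leq D_n/T_n$. By Lemma \ref{L:2.3},
\begin{equation}\label{e:2.10}
\sup_{s,t\geq T_k}|u(t)-u(s)|\lesssim\sum_{n\geq k}\ell_n .
\end{equation}
We first show that this series converges.

\medskip
(a) (Short memory) Assume (W2)(a). Then $m$ is bounded and $q_n$ is comparable to $1/T_n$. Put $y_n=D_n/T_n$. Splitting the integral that defines $M$ at $\rho>0$ gives $M(t_n)\leq\rho y_n+Cw(\rho)$, and optimizing in $\rho$ gives $M(t_n)\lesssim y_n^{p/(1+p)}$. Let
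$$
\vartheta=\min\Big\{\frac p{1+p},\frac{1+\sigma}2\Big\}\in(1/2,1).
$$
By \eqref{e:2.9},
$$
L(T_{n+1})\leq L(t_n)\lesssim\big(L(T_n)/T_n\big)^\vartheta+T_n^{-p}.
$$
Fix $p_1$ with $1<p_1<\vartheta/(1-\vartheta)\leq p$. The numbers $X_n=T_n^{p_1}L(T_n)$ satisfy $X_{n+1}\lesssim X_n^\vartheta+1$, so they are bounded. Thus $\ell_n^2\lesssim T_nL(T_n)\lesssim T_n^{1-p_1}$. This gives the convergence of the series and the bound (i).

\medskip
(b) (Long memory) Assume (W2)(b), and put $h=j/w$. For every $\delta>0$ the function $t^{1+\delta}w(t)$ is eventually increasing. Hence $w_{n+1}\geq w_n/4$ for large $n$. Also, for $t_0$ large and $t\geq t_0$, we have $m(t)\leq C+2\int_{t_0}^tw(r)dr\lesssim t^{1+\delta}w(t)$. Take $\delta=\sigma(\gamma-1)$. Together with \eqref{e:2.1}, we have for large $t$,
\begin{equation}\label{e:2.11}
w(t)\lesssim q(t)\lesssim t^\delta w(t),\qquad q(t)^\sigma\lesssim t^{-\delta},\qquad h(t)\leq\gamma_1/t .
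\end{equation}
Consider the rescaled Lyapunov function
$$
\Lambda(t)=\frac{L(t)}{w(t)}=f_{w(t)}(u(t))+\frac{M(t)}{w(t)}\geq0 .
$$
We have $w\Lambda'=L'+h\,\sE(u)+jN(u)+hM$. When \eqref{e:2.4} is inserted, the terms containing $N$ cancel and the terms containing $M$ have a non-positive sum. So
$$
w\Lambda'\leq-c_0P+h\,\sE(u).
$$
Since $1/t=q/m$, Young's inequality gives
$$
\frac Ct(mP)^{(1+\sigma)/2}\leq\frac{c_0}2P+\frac{C'}t\,q^{(1+\sigma)/(1-\sigma)}.
$$
By \eqref{e:2.11}, both $q^{(1+\sigma)/(1-\sigma)}\lesssim q^{1+2\sigma}$ and $w^{1+\sigma}$ are $O(t^{-\delta}w)$. Therefore \eqref{e:2.9} yields
\begin{equation}\label{e:2.12}
\Lambda'(t)\leq-\frac{c_0}2\frac{P(t)}{w(t)}+C_1t^{-1-\delta}\quad\hbox{for a.e.\ large }t .
\end{equation}
It follows that $\Lambda(t)$ has a finite limit $c_*$, and that
$$
R(t)=\Lambda(t)-c_*+C_1\delta^{-1}t^{-\delta}
$$
decreases to $0$ for large $t$. Put $R_n=R(T_n)$ and $\chi_n=(q_nD_n)^{1/2}/w_n$. By \eqref{e:2.11} and \eqref{e:2.12},
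\begin{equation}\label{e:2.13}
\ell_n=\frac{w_n}{q_n}\chi_n\lesssim\chi_n,\qquad\chi_n\ell_n=\frac{D_n}{w_n}\lesssim R_n-R_{n+1}.
\end{equation}
With $\eps_n=w(t_n)$, \eqref{e:2.5} gives
\begin{equation}\label{e:2.14}
|f_{\eps_n}'(u(t_n))|\lesssim\chi_n,\qquad\frac{M(t_n)}{\eps_n}\lesssim\frac{D_n}{w_n}\lesssim\min\{\chi_n^2,R_n\}.
\end{equation}
In particular $f_{\eps_n}(u(t_n))\to c_*$.

Let $\theta$ be given by Lemma \ref{L:2.4}(ii) for this $c_*$. We claim that, for some $\delta_1>0$ and all large $n$,
\begin{equation}\label{e:2.15}
R_{n+1}^\theta\lesssim\chi_n+T_n^{-\delta_1}.
\end{equation}
This is clear when $\chi_n$ exceeds a fixed small constant, as $R_{n+1}$ is bounded. Otherwise Lemma \ref{L:2.4}(ii) applies to $u(t_n)$ and $\eps_n\lesssim T_n^{1-\gamma}$. The claim then follows from \eqref{e:2.14} and
$$
R_{n+1}\leq R(t_n)\lesssim|f_{\eps_n}(u(t_n))-c_*|+\chi_n^2+T_n^{-\delta}.
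$$

Now distinguish three cases, omitting the trivial case $R_n=0$.
\begin{itemize}
\item If $\chi_n\leq T_n^{-\delta_1}$, then $\ell_n\lesssim T_n^{-\delta_1}$.
\item If $\chi_n>T_n^{-\delta_1}$ and $R_{n+1}\geq R_n/2$, then $\chi_n\gtrsim R_n^\theta$. So by \eqref{e:2.13},
$$
\ell_n\lesssim R_n^{-\theta}(R_n-R_{n+1})\lesssim R_n^{1-\theta}-R_{n+1}^{1-\theta}.
$$
\item If $R_{n+1}<R_n/2$, then $\ell_n\lesssim(\chi_n\ell_n)^{1/2}\lesssim R_n^{1/2}\lesssim R_n^{1-\theta}-R_{n+1}^{1-\theta}$.
\end{itemize}
Summing, we obtain for large $k$,
\begin{equation}\label{e:2.16}
\sum_{n\geq k}\ell_n\lesssim R_k^{1-\theta}+T_k^{-\delta_1}<\infty .
\end{equation}

\medskip
(c) (The limit) By \eqref{e:2.10}, $u(t)$ converges in $H$, and hence weakly in $V$, to some $u_\infty$. By \eqref{e:2.5}, $|\sE'(u(t_n))|\lesssim(q_nD_n)^{1/2}+w_n\to0$ and $M(t_n)\leq2D_n\to0$. By (E1), $u(t_n)\to u_\infty$ in $V$. So $\sE'(u_\infty)=0$ and $\sE(u_\infty)=\lim L(t_n)=0$. Consequently $\limsup_{t\to\infty}\sE(u(t))\leq\sE(u_\infty)$. Condition (E1) makes $\Phi$ weakly sequentially continuous, so $\limsup_{t\to\infty}\|u(t)\|\leq\|u_\infty\|$. Thus the convergence holds in the norm of $V$.

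\medskip
(d) (The logarithmic rate) Under the hypothesis of (ii), $t^bw(t)$ is eventually increasing for some $b<1$. Then $m(t)\lesssim tw(t)$, that is, $q\lesssim w$. So $\chi_n^2\lesssim R_n-R_{n+1}$ by \eqref{e:2.13}. By \eqref{e:2.15}, the decreasing sequence $r_n=R_n+T_n^{-\delta_1}$ satisfies $r_{n+1}^{2\theta}\lesssim r_n-r_{n+1}$. Considering the cases $r_{n+1}\geq r_n/2$ and $r_{n+1}<r_n/2$ separately, we see that $r_{n+1}^{1-2\theta}-r_n^{1-2\theta}$ is bounded below by a positive constant. So $r_n\lesssim n^{-1/(2\theta-1)}$. Now \eqref{e:2.10} and \eqref{e:2.16} give (ii) with $\eta=(1-\theta)/(2\theta-1)$. \qed

\begin{remark}\label{R:2.6}\rm
\begin{description}
\item{(i)} The closest earlier work is \cite{VZ}. There the {\L}ojasiewicz inequality for $\sE$ is combined with a Lyapunov function to treat equations in $\bR^d$ with kernels such as $w(r)=r^{-\beta}e^{-ar}$, $a>0$. Other equations with rapidly fading memory were treated by this method in \cite{AF,CF}. Part (a) of the proof is in the same spirit. Part (b), which covers the Caputo derivative, is the new one. It uses the analyticity of $\sE$ a second time, through Lemma \ref{L:2.4}(ii).

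\item{(ii)} For \eqref{e:1.2}, the bound $\sE(u(t))\leq\sE(u_0)$ is proved in \cite{TYZ}, and non-increasing modified energies are found in \cite{FKW,QTWY}. Functionals like $L$ go back to Levin and Nohel \cite{LN}. Fractional flows of convex energies are studied in \cite{Ak,LL}. Sharp decay rates for dissipative problems with a single equilibrium are given in \cite{VZ2}.

\item{(iii)} Several devices used above are borrowed. The finite dimensional reduction is Simon's \cite{Si}. Normalizing an energy by a vanishing scale is a central idea in the proof of Thom's gradient conjecture \cite{KMP}. The treatment of the error in \eqref{e:2.12} follows \cite{HT}, the summation leading to \eqref{e:2.16} follows \cite{AB}, and the subadditivity argument in Lemma \ref{L:2.3} is as in \cite{BBM}.

\item{(iv)} Condition (W1) excludes ultraslow kernels, for which $w$ is slowly varying at infinity. Condition (W2) excludes some kernels whose rate of decay oscillates across $1/t$. We do not know whether Theorem \ref{T:1.1} holds for these.
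\end{description}
\end{remark}

\begin{example}\label{E:2.7}\rm
\begin{description}
\item{(i)} Any drift $\kappa\geq0$ may be combined with any of the following. Mixtures $\int\partial_t^\beta\,\pi(d\beta)$, where $\pi\neq0$ is a finite measure on $[\beta_0,1)$ and $\beta_0>0$, satisfy (W1) with $\gamma=1+\beta_0$ and the hypothesis of Theorem \ref{T:2.5}(ii). The tempered and truncated stable subordinators, with $j(r)=r^{-1-\beta}e^{-ar}$ and $j(r)=r^{-1-\beta}1_{(0,a)}(r)$, satisfy (W1) and (W2)(a).

\item{(ii)} Let $\sL$ be the generator of a symmetric Markov process on a finite measure space, and suppose its Dirichlet space $V$ embeds compactly in $L^4$. Take $H=L^2$ and
$$
\sE(v)=\tfrac12|(-\sL)^{1/2}v|^2+\tfrac14\int(v^2-1)^2 .
$$
Then $\Phi$ is a continuous polynomial on $L^4$, so (E1) holds, and (E2) holds with $c=1$. Hence for $u_0\in\sD(\sL)\cap L^6$, the solution of
$$
(\kappa\partial_t+\partial_t^w)u=\sL u+u-u^3
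$$
converges in $V$ to a steady state. This covers the Dirichlet and Neumann Laplacians on bounded Lipschitz domains in dimension $d\leq3$. It also covers symmetric $\alpha$-stable processes killed on leaving a bounded domain, when $\alpha>d/2$.

\item{(iii)} For the Cahn--Hilliard equation with no-flux boundary conditions on such a domain, write $u=\bar u_0+v$, where $\bar u_0$ is the mean of $u_0$. Let $V$ consist of the functions in $H^1$ with mean zero, and let $H$ be its completion under $|v|=\|(-\Delta)^{-1/2}v\|_{L^2}$. Put $\sE(v)=\int\frac12|\nabla v|^2+\frac14((\bar u_0+v)^2-1)^2$. Then (E1) holds as before, and (E2) follows from $\|v\|_{L^2}^2\leq\|\nabla v\|_{L^2}|v|$. So $u(t)$ converges in $H^1$ for every $u_0$ in the domain of the Neumann Laplacian with $\Delta u_0+u_0-u_0^3\in H^1$. \qed
\end{description}
\end{example}

\section{Memory of the initial value}\label{S:3}

By \cite[Theorem 3.1]{Ch}, the mean exit times of a process time-changed by $E_t$ are infinite when $\phi'(0)=\infty$. For gradient flows the same condition has another effect. The force $w(t)(u_0-u(t))$ then acts for long enough to constrain the position of the limit within the set of equilibria.

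\begin{thm}\label{T:3.1}
In the setting of Theorem \ref{T:2.5}, suppose that $\phi'(0)=\infty$. Then there are times $s_k\to\infty$ such that
\begin{equation}\label{e:3.1}
\lim_{k\to\infty}\frac{\sE'(u(s_k))}{w(s_k)}=u_0-u_\infty\quad\hbox{in }H .
\end{equation}
Consequently the following hold.
\begin{description}
\item{\rm (i)} If $Y:V\to H$ is continuous and $(\sE'(v),Y(v))=0$ whenever $\sE'(v)\in H$, then $(u_\infty-u_0,Y(u_\infty))=0$.
\item{\rm (ii)} If the equilibria near $u_\infty$ form a $C^2$ manifold $\sM$ whose tangent space at $u_\infty$ is $\ker\sE''(u_\infty)$, then $u_\infty$ is a critical point of $v\mapsto|v-u_0|^2$ on $\sM$.
\end{description}
\end{thm}

\pf Since $m(\infty)=\infty$, we are in case (W2)(b). From $m(T_{n+1})-m(T_n)\leq2T_nw_n$ we get $\log(m(T_{n+1})/m(T_n))\leq2w_n/q_n$. Hence $\sum_nw_n/q_n=\infty$. On the other hand $\sum_n\chi_nw_n/q_n=\sum_n\ell_n<\infty$. So $\chi_n\to0$ along a subsequence, and \eqref{e:3.1} follows from \eqref{e:2.14}. Pairing \eqref{e:3.1} with $Y(u(s_k))$ gives (i).

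For (ii), let $v_k=u(s_k)$ and let $\pi_k$ be the point of $\sM$ nearest to $v_k$ in $V$. Then $v_k-\pi_k$ is orthogonal in $V$ to the tangent space at $\pi_k$. These tangent spaces converge to $K=\ker\sE''(u_\infty)$, and $\sE''(u_\infty)$ is bounded below in norm on $K^\perp$. By Taylor's formula and \eqref{e:3.1},
$$
\|v_k-\pi_k\|\lesssim\|\sE'(v_k)\|_*\lesssim w(s_k).
$$
Given $\tau\in K$, choose $\tau_k\to\tau$ tangent to $\sM$ at $\pi_k$. As $\sE''(\pi_k)\tau_k=0$, we have $(\sE'(v_k),\tau_k)=O(w(s_k)^2)$. Now \eqref{e:3.1} gives $(u_0-u_\infty,\tau)=0$. \qed

\begin{remark}\label{R:3.2}\rm
For the Allen--Cahn equation in \eqref{e:1.2} on a flat torus of dimension at most three, every non-constant steady state lies in a continuum of translates. Taking $Y(v)=\partial_iv$ in Theorem \ref{T:3.1}(i) gives
$$
\int u_0\,\nabla u_\infty\,dx=0 .
$$
So, among its translates, the limit pattern is a critical point of the $L^2$ distance to the initial value.
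\end{remark}

If $u_\infty$ is a degenerate critical point of that distance, the convergence can be very slow. The last theorem shows that the logarithm in Theorem \ref{T:2.5}(ii) cannot be replaced by a power of $t$. This happens even though $\sE$ is nondegenerate in the direction normal to its equilibria, a situation in which ordinary gradient flows converge exponentially fast.

\begin{thm}\label{T:3.3}
Let $\beta\in(0,1)$ and
$$
\sE(x,y)=\tfrac12(y-x^2)^2-\tfrac13x(y-x^2)^3\quad\hbox{on }\bR^2 .
$$
The solution of $\partial_t^\beta u=-\nabla\sE(u)$ with $u(0)=(0,1/2)$ converges to $(0,0)$, and
$$
\limsup_{t\to\infty}\,(\log t)^p\,|u(t)|=\infty\quad\hbox{for every }p>1/2 .
$$
\end{thm}

\pf Write $u=(x,y)$, $z=y-x^2$ and $Z=z(1-xz)$. The equations are
$$
\partial_t^\beta x=2xZ+z^3/3,\qquad\partial_t^\beta y=-Z .
$$
We solve them after modifying $\nabla\sE$ outside a large ball so that it is Lipschitz. By the proof of Lemma \ref{L:2.1}, $u$ is locally Lipschitz on $(0,\infty)$. So the equations hold at every $t>0$, with $\partial_t^\beta v(t)=\int_0^\infty\delta_rv(t)j(r)dr$. This formula gives $\partial_t^\beta(x^2)\leq2x\,\partial_t^\beta x$. Hence, as long as $x\geq0$, $z\geq0$ and $y\leq1/2$,
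\begin{equation}\label{e:3.2}
\partial_t^\beta z\geq-(1+4x^2)Z-\tfrac23xz^3\geq-(1+4x^2)z .
\end{equation}

We claim that $x>0$, $z>0$ and $y<1/2$ for all $t>0$. This holds for small $t$. Before the first time $t$ at which it fails, $Z>0$. So $x(t)=l*(2xZ+z^3/3)>0$ and $y(t)=1/2-l*Z<1/2$, and therefore $z(t)=0$. But then $\partial_t^\beta z(t)<0$, contrary to \eqref{e:3.2}. This proves the claim. In particular $u$ is bounded and solves the original equation.

The equilibria form the parabola $z=0$, on which the Hessian of $\sE$ is $\nabla z\otimes\nabla z$. By Theorems \ref{T:2.5} and \ref{T:3.1}(ii), $u(t)$ converges to a critical point of $x^2+(x^2-1/2)^2=1/4+x^4$ on this parabola. So $u(t)\to(0,0)$.

Suppose now that $|u(t)|=O((\log t)^{-p})$ for some $p>1/2$. Fix $t_0$ with $\log t_0>2p/\beta$, and choose $A$ so that $a(t)=A(\log(t+t_0))^{-2p}\geq|u(t)|^2$ for all $t\geq0$. Then $(1+4a)/w$ is increasing, so
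$$
\zeta=\frac w{2(1+4a+w)}
$$
decreases from $\zeta(0+)=1/2=z(0)$. Hence $\partial_t^\beta\zeta\leq w(\zeta-1/2)=-(1+4a)\zeta$. If $z-\zeta$ attained a negative minimum over some $[0,T]$, then $\partial_t^\beta(z-\zeta)$ would be negative there, while \eqref{e:3.2} would make it positive. Thus $z\geq\zeta$.

Since $xz\leq a$, it follows that $2Z\geq w(1-b)$ for $t\geq t_1$, where $b=5a+w$ and $t_1\geq1$ is large. The function $b$ is decreasing, $b(t)\gtrsim1/t$ for $t\geq1$, and $\int_1^\infty b(s)s^{-1}ds<\infty$. As $x(0)=0$,
\begin{equation}\label{e:3.3}
\int_0^t\delta_rx(t)j(r)dr=\partial_t^\beta x(t)-w(t)x(t)\geq-b(t)w(t)x(t)\quad\hbox{for }t\geq t_1 .
\end{equation}
For $K>0$ let $\xi(t)=\eps\exp\big(K\int_t^\infty b(s)s^{-1}ds\big)$, where $\eps>0$ is so small that $x>\xi$ on $[t_1,4t_1]$. Since $x(t)\to0$ and $\xi\geq\eps$, there is a first $t>4t_1$ with $x(t)=\xi(t)$. At this time,
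\begin{itemize}
\item $\delta_rx(t)\leq\delta_r\xi(t)\leq0$ for $r\leq t-t_1$;
\item $\delta_r\xi(t)\leq-(K\log2)\,b(t)\xi(t)$ for $t/2\leq r\leq3t/4$;
\item $\delta_rx(t)\leq\xi(t)$ for $t-t_1<r<t$.
\end{itemize}
So the left side of \eqref{e:3.3} is at most
$$
\big(-c_1Kb(t)+c_2t_1/t\big)\,w(t)x(t),
$$
where $c_1,c_2>0$ depend only on $\beta$. For $K$ large this contradicts \eqref{e:3.3}. \qed

\end{document}
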